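\documentclass[10pt]{article}

\usepackage{algorithm,algpseudocode}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\bag}{bag}
\DeclareMathOperator{\itm}{item}

\newcommand{\myparagraph}[1]{\medskip{\noindent\bfseries\itshape{#1}.~}}
\newcommand{\Split}{\textsc{Split}}
\newcommand{\JoinOp}{\textsc{Join}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\title{Zero-Error Dynamic Tree Isomorphism\\in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dynamic tree isomorphism, studied by Cheng and Ng [\textit{SODA'96}], is the problem of keeping track of which trees of a forest are isomorphic while edges are inserted and deleted. The trees are unrooted and unordered, and their degrees are arbitrary. The fastest known solution that never errs, due to Gawrychowski et al.\ [\textit{SODA'18}], takes $O(\log^2 n)$ time per update with high probability. The lower bound inherited from dynamic connectivity is $\Omega(\log n)$.

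We close this gap with a linear-space Las Vegas data structure whose updates take $O(\log n)$ time with high probability. We also give a deterministic version with worst-case update time $O(\log n\log^* n)$ in $O(n^{1+\varepsilon})$ space, or $O(\log n(\log\log n)^2)$ in linear space. Both maintain an isomorphism-invariant contraction of the forest. We bound the changes to this contraction with the affected-component method that Anderson and Blelloch used to derandomize parallel dynamic trees.
\end{abstract}

\section{Introduction}

Two trees can be tested for isomorphism in linear time by the textbook algorithm of Aho, Hopcroft and Ullman~\cite{ahu}. In the dynamic problem, a forest on $n$ labeled vertices changes by \emph{links}, which join two trees with an edge, \emph{cuts}, which delete an edge, and \emph{relabelings}. The goal is to maintain an integer \emph{code} for each tree, so that two trees have the same code exactly when there is a label-preserving isomorphism between them. An update reports the codes of the trees it changes and leaves the other codes alone. An isomorphism test is then a single comparison.

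Cheng and Ng~\cite{chengng} reduced the problem to testing equality of sequences under splits and joins. Data structures for sequences were developed by Sundar and Tarjan~\cite{sundartarjan}, Mehlhorn, Sundar and Uhrig~\cite{msu}, and Alstrup, Brodal and Rauhe~\cite{abr}. Gawrychowski et al.~\cite{gkkls} reached the optimal $O(\log n)$ time per sequence operation with high probability, and deduced an update time of $O(\log^2 n)$ with high probability for trees. We know of no better bound for an algorithm that is always correct, and no better deterministic bound.

Two neighboring settings are different in nature. If occasional wrong answers are acceptable, one can use fingerprints, for instance by evaluating a tree-distinguishing polynomial~\cite{liu} at a random point inside a dynamic tree. As with strings, this is much simpler, but equal fingerprints do not certify an isomorphism. In dynamic descriptive complexity, even planar graph isomorphism can be maintained~\cite{datta}, but there an update may use polynomial work.

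Many other properties of a dynamic forest can be maintained in $O(\log n)$ time by tree contraction~\cite{millerreif}. Anderson and Blelloch~\cite{ab} obtain worst-case bounds for it by a clean argument. The vertices that an update affects form components with at most two frontiers. In each round such a component gains only a constant number of vertices at its frontiers and loses a constant fraction of its interior, so its size stays constant. Their contraction depends on vertex identifiers and on past updates, so isomorphic trees are generally contracted differently. We apply their argument to a contraction that treats isomorphic trees alike.

\myparagraph{Our results}
We determine the complexity of dynamic tree isomorphism for zero-error algorithms.

\begin{theorem}\label{thm:rand}
There is a Las Vegas data structure that maintains the codes of an $n$-vertex forest in $O(n)$ space, and performs each link, cut and relabeling in $O(\log n)$ time with high probability. The updates may depend on all earlier answers.
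\end{theorem}

\noindent This is optimal even for unlabeled forests and amortized bounds (Appendix~\ref{app:lb}). Without randomness we lose only a slowly growing factor, and still improve on the earlier randomized bound.

\begin{theorem}\label{thm:det}
For every constant $\varepsilon>0$, there is a deterministic data structure that maintains the codes in $O(\log n\log^* n)$ worst-case time per update and $O(n^{1+\varepsilon})$ space. With $O(n)$ space, the worst-case update time is $O(\log n(\log\log n)^2)$.
\end{theorem}

\noindent The data structures also give access to the isomorphisms themselves (Appendix~\ref{app:queries}).

\begin{corollary}\label{cor:queries}
Within the time bound of one update, each of these data structures can
\begin{enumerate}
\item return the code of the tree containing a given vertex,
\item decide whether some isomorphism (an automorphism, if the trees coincide) maps a given vertex $u$ to a given vertex $v$,
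\item evaluate at a given vertex an isomorphism between two given trees of equal code. The same isomorphism is used until the next update.
\end{enumerate}
\end{corollary}

\myparagraph{Overview}
We root each tree at its centroid and encode it by sequences, one for each heavy path and one for the light children of each vertex. Contracting the first kind corresponds to compress steps, and contracting the second kind to rake steps. An update can change $\Theta(\log n)$ sequences, so paying $O(\log n)$ for each would give $O(\log^2 n)$.

We instead contract all sequences on a common clock. An element that stands for $w$ vertices \emph{sleeps} until level $4\lfloor\log w\rfloor$, and no influence crosses it before then. A split or join at this element therefore affects nothing below that level. Above it, the affected component has two frontiers and never contains a sleeping element, so the argument of Anderson and Blelloch keeps it small. Finally, an update can be carried out so that its splits and joins occupy nearly disjoint ranges of levels. Each level then sees only a constant number of affected components.

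Several ingredients are borrowed. Encoding dynamic trees by sequences is due to Cheng and Ng~\cite{chengng}, and exposing and concealing heavy paths to Sleator and Tarjan~\cite{st}. Parsing into runs and blocks, with either random or deterministic priorities, and the locality of that parsing for unweighted sequences, come from Mehlhorn, Sundar and Uhrig~\cite{msu}. Placing heavy elements high in a hierarchy is the principle of biased search trees~\cite{bst}, and long symbols also sit out rounds in balanced parsings of strings~\cite{kk}. The use of frontiers in~\cite{ab} builds on Acar et al.~\cite{acar}. Our contribution is a canonical contraction with biased split and join costs, and its use to confine a whole forest update to a few changes per level.

\section{Preliminaries}

\subsection{Model of computation}

We use a word RAM with words of $\Theta(\log n)$ bits. Labels are integers of $O(\log n)$ bits, and logarithms are binary. Initially the forest has no edges and all labels are equal. A bound holds \emph{with high probability} if it fails for a given operation with probability at most $n^{-c}$, where $c$ is any constant fixed in advance. An adaptive user sees the answers but not the running times.

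\subsection{Dictionaries}

\begin{lemma}\label{lem:dict}
A dictionary on $O(n)$ keys of $O(\log n)$ bits can support insertions, deletions and lookups
\begin{enumerate}[label=(\alph*)]
\item deterministically in $O(1)$ worst-case time and $O(n^{1+\varepsilon})$ space,
\item deterministically in $O((\log\log n)^2/\log\log\log n)$ worst-case time and $O(n)$ space~\cite{at},
\item without error in $O(1)$ time with high probability and $O(n)$ space, if the keys are independent of the dictionary's random bits~\cite{dm}.
\end{enumerate}
\end{lemma}

\noindent Part (a) is folklore. It uses a trie of constant depth whose nodes are arrays of length $n^\varepsilon$, taken from a preallocated pool and returned when they become empty.

\subsection{Coloring a path}

\begin{lemma}[\cite{cv}]\label{lem:cv}
Let $e_1,\dots,e_k$ be nonnegative integers of magnitude $O(n)$ with $e_{i-1}\ne e_i$. There is an $r=O(\log^* n)$ and a rule that computes $p_i\in\{0,\dots,5\}$ from $e_{\max(1,i-r)},\dots,e_i$ such that $p_{i-1}\ne p_i$.
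\end{lemma}

\noindent The rule repeats $r$ times a step that computes a shorter color from the colors at positions $i-1$ and $i$. After two steps the colors have $O(\log\log\log n)$ bits, so $r$ consecutive colors occupy $o(\log n)$ bits and the remaining steps can be read from a table of size $o(n)$. By sliding a window, we can thus compute $m$ consecutive values $p_i$ in $O(m+r)$ time.

\subsection{Heavy paths}

In a rooted tree, $\size(v)$ is the number of descendants of $v$, including $v$. A child $c$ of $v$ is \emph{heavy} if $2\size(c)>\size(v)$, and \emph{light} otherwise. The edges to heavy children partition the vertices into \emph{heavy paths}.

\begin{lemma}[{\cite[Section 5]{st}}]\label{lem:st}
A rooted forest can be maintained deterministically in $O(n)$ space and $O(\log n)$ worst-case time per link, cut and change of root, so that every heavy path is the leaf sequence of a binary search tree. A vertex $v$ has depth $O(1+\log(W/w(v)))$ in its search tree, where $w(v)$ is one plus the total size of its light children and $W$ is the sum of $w$ over the path.
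\end{lemma}

\noindent We call this structure the \emph{skeleton}. Its search-tree nodes store their total weight and their extreme leaves, and we let them store their number of leaves as well.

The \emph{route} of a vertex $v$ lists the heavy paths $\pi_0,\dots,\pi_k$ met on the way from $v$ to the root. Let $u_j$ be the first vertex of $\pi_j$ on this way, so that $u_0=v$. Let $s_j$ be the size of the top vertex of $\pi_j$, and put $s_{-1}=1$. For $j\ge1$, the top of $\pi_{j-1}$ is a light child of $u_j$, and hence
\begin{equation}\label{eq:double}
s_j\ \ge\ \size(u_j)\ \ge\ 2s_{j-1}.
\end{equation}
A walk between $u_j$ and the root of its search tree reveals $s_j$, the position of $u_j$ in $\pi_j$, the heavy child of $u_j$, and the top of $\pi_j$ with its parent. Since $w(u_j)\ge s_{j-1}$, reading the whole route takes $\sum_j O(1+\log(s_j/s_{j-1}))=O(\log n)$ time.

\section{Algorithms}

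\subsection{The data structure}

\myparagraph{Sequences}
An \emph{item} $x$ is a tuple of $O(1)$ integers, one of which is its \emph{weight} $\wt(x)\ge1$. The weight of a sequence of items is the sum of their weights. We keep a multiset of sequences, called the \emph{collection}, under two calls.
\begin{itemize}[leftmargin=*]
\item $\JoinOp(P,x,Q)$ replaces one copy each of $P$ and $Q$ by $PxQ$.
\item $\Split(X,i)$ writes $X=PxQ$ with $x$ at position $i$, returns $x$, and replaces one copy of $X$ by $P$ and $Q$.
\end{itemize}
In both calls $x$ is the \emph{pivot}, and $P$ and $Q$ may be empty. The total length of the collection and the weight of each sequence will always be $O(n)$.

Every distinct sequence in the collection has a \emph{number}, through which it is accessed. The number is popped from a stack of unused numbers when the first copy enters, and pushed back when the last copy leaves. The empty sequence has number $0$. Numbers are thus determined by the calls alone, regardless of how sequences are represented.

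\myparagraph{Encoding a tree}
Suppose the edges of a rooted tree are marked \emph{solid} or \emph{dashed}, and each vertex has at most one solid child. The solid edges partition the vertices into \emph{solid paths}. We encode the tree bottom-up.
\begin{enumerate}[leftmargin=*]
\item The \emph{key} of a dashed child $c$ is $(\size(c),\nu)$, where $\nu$ is the number of the solid path with top $c$.
\item The sequence $\bag(v)$ has one item for each distinct key $(s,\nu)$ of a dashed child of $v$, in lexicographic order. The item records the key and its multiplicity, and has weight $s$.
\item The item $\itm(v)$ records the label of $v$ and the number of $\bag(v)$. Its weight is one plus the total size of the dashed children of $v$.
\item A solid path is encoded by the items of its vertices from top to bottom. The number of the path is the number of this sequence.
\end{enumerate}
The collection contains every bag, every solid path, and the reversal of every solid path. A vertex stores the number of its bag, and the top of a solid path stores the numbers of both orientations.

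A tree is \emph{normal} if its solid paths are its heavy paths.

\begin{lemma}\label{lem:encode}
Two solid paths of normal trees have the same number if and only if the subtrees rooted at their tops are isomorphic as labeled rooted trees.
\end{lemma}

\begin{proof}
We use induction on the size of the subtrees. An isomorphism preserves sizes, so it maps one heavy path onto the other position by position. Hence an isomorphism exists if and only if the paths have equal length, corresponding vertices have equal labels, and their light children can be matched into pairs with isomorphic subtrees. By induction, the last condition says that corresponding vertices have the same multiset of keys, that is, equal bags. Equal bags also give equal weights.
\end{proof}

\myparagraph{Codes}
We subdivide each edge of the user's forest by a vertex with a reserved label. This preserves isomorphism and non-isomorphism, at most doubles $n$, and turns each link or cut into two. Every tree $T$ now has an odd number of vertices. It therefore has a unique \emph{centroid}, a vertex whose removal leaves only components with fewer than $|T|/2$ vertices.

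Between updates, each tree is normal and rooted at its centroid, and its code is the number of its root path. Isomorphisms map centroid to centroid, so these codes are correct by Lemma~\ref{lem:encode}.

\subsection{The static algorithm}\label{sec:static}

To recognize equal sequences, we contract each sequence $X$ through levels $X_0=X,X_1,X_2,\dots$. Their entries are called \emph{clusters}, and the clusters of $X_0$ are the items. An item $x$ has the \emph{waking level}
\[
a(x)=4\lfloor\log\wt(x)\rfloor .
\]
An entry of $X_\ell$ is \emph{asleep} if it is an item $x$ with $a(x)>\ell$, and \emph{awake} otherwise. A \emph{segment} is a maximal interval of awake entries.

We obtain $X_{\ell+1}$ by partitioning $X_\ell$ into intervals, called \emph{groups}, and replacing each group by one cluster. A sleeping entry, or an entry that is alone in its segment, forms its own group and is copied unchanged. A segment $e_1,\dots,e_k$ with $k\ge2$ is treated as follows.
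\begin{itemize}[leftmargin=*]
\item If $\ell$ is even, the groups are the maximal runs of equal entries. A run of $j\ge1$ copies of $y$ becomes the \emph{run cluster} $(\ell+1;y,j)$.
\item If $\ell$ is odd, each $e_i$ has a \emph{priority} $p_i$. A group starts at $e_1$ and at each $e_i$ with $3\le i\le k-1$ and $p_i<\min(p_{i-1},p_{i+1})$. These groups are \emph{blocks}, and the block $e_i,\dots,e_j$ becomes the \emph{block cluster} $(\ell+1;e_i,\dots,e_j)$.
\end{itemize}
The first component of a run or block cluster is its \emph{level}. Strict local minima form an independent set, so every block has at least two entries.

\myparagraph{Priorities}
Waking levels are even, so no item wakes at an odd level $\ell$. A segment of $X_\ell$ with $k\ge2$ therefore consists of run clusters of level $\ell$, and adjacent ones differ. Each stored cluster has an identifier of magnitude $O(n)$, and we obtain the priorities by applying Lemma~\ref{lem:cv} to the identifiers. Section~\ref{sec:opt} uses a different rule.

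Only one property of the rule matters for correctness. It has a \emph{radius} $\rho\ge2$: whether two adjacent entries of a segment share a group is determined by the part of the segment within $\rho$ positions on either side of the gap between them. The rule above has radius $\rho=r+2=O(\log^* n)$.

\myparagraph{Storage}
We store one record for each distinct cluster that occurs in the contraction of some sequence of the collection. It holds the cluster's definition, its weight, its number of items, its last item and a reference count. A dictionary maps definitions to records. A block is entered as a nested chain of reference-counted pairs, so finding, creating or deleting a block of length $b$ takes $O(b)$ dictionary operations. Any other cluster takes $O(1)$. A cluster keeps its identifier for as long as it is stored.

Lemma~\ref{lem:height} shows that a nonempty sequence of weight at most $W$ is a single cluster, its \emph{root}, from level
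\[
H(W)=4\lceil\log W\rceil+12
\]
onwards. Equal sequences of the collection are contracted identically, and a root expands to the sequence it came from. So two sequences are equal exactly when their roots are equal. We keep the number and the multiplicity of a sequence in the record of its root.

\subsection{Dynamic updates}

\myparagraph{Affected clusters}
Let $X=PxQ$ and $a=a(x)$. Both \Split{} and \JoinOp{} convert between the contraction of $X$ and those of $P$ and $Q$. Since $x$ sleeps below level $a$, we have $X_\ell=P_\ell\,x\,Q_\ell$ for all $\ell\le a$. For $\ell\ge a$ we construct factorizations
\begin{equation}\label{eq:fact}
X_\ell=L_\ell\,Z^X_\ell\,R_\ell,\qquad P_\ell=L_\ell\,Z^P_\ell,\qquad Q_\ell=Z^Q_\ell\,R_\ell .
\end{equation}

\begin{definition}[Affected]
The \emph{affected components} at level $a$ are $Z^X_a=x$ and the empty sequences $Z^P_a$ and $Z^Q_a$. Suppose \eqref{eq:fact} holds at level $\ell$. The \emph{left frontier} is the longest suffix of $L_\ell$ that has at most $\rho$ entries, all awake. The \emph{right frontier} is the longest such prefix of $R_\ell$. For $S\in\{X,P,Q\}$, let $E^S_\ell$ be the interval formed by $Z^S_\ell$ and the frontiers that lie in $S_\ell$. Then $Z^S_{\ell+1}$ consists of the clusters whose groups meet $E^S_\ell$.
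\end{definition}

\begin{lemma}\label{lem:fact}
The factorizations \eqref{eq:fact} exist at every level $\ell\ge a$, and all affected clusters are awake.
\end{lemma}

\begin{proof}
This holds at level $a$, so suppose it holds at level $\ell$. Call an entry of $L_\ell$ \emph{safe} if it is outside the frontier. A safe entry is asleep, or is followed within $L_\ell$ by a sleeping entry, or is followed within $L_\ell$ by at least $\rho$ entries. In each case, $L_\ell$ alone determines whether a group ends at that entry and whether the entry is alone in its segment.

Hence $X_\ell$ and $P_\ell$ have the same groups made entirely of safe entries, and these groups produce the same clusters. They are exactly the groups to the left of $E^X_\ell$ and $E^P_\ell$, and their clusters form $L_{\ell+1}$. The right side is symmetric. Finally, $E^S_\ell$ is awake, so each group that meets it produces an awake cluster.
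\end{proof}

\myparagraph{Splitting and joining}
The \emph{anchor} of $X_\ell$ is the entry containing $x$, which lies in $Z^X_\ell$. The anchor of $P_\ell$ is its last entry, and that of $Q_\ell$ is its first. The \emph{window} of a level consists of the entries within distance $10\rho$ of the anchor. Lemma~\ref{lem:component} shows that affected components have at most $6\rho+2$ entries. So the window of $S_\ell$ contains $E^S_\ell$ and the next $\rho$ entries on each side, as far as they exist.

Let $H=H(\wt(X))$. Both calls proceed in three passes, and we say that they \emph{process} the levels from $a$ to $H$.
\begin{enumerate}[leftmargin=*]
\item \emph{Compute the windows of the inputs, from level $H$ down to $a$.} The window at level $H$ is the root. To descend from $\ell+1$ to $\ell$, expand the clusters of level $\ell+1$, copy the other entries, locate the anchor from the item counts, and trim. Runs are expanded only as far as the window reaches. Each entry remembers its parent and its position in that parent.

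\item \emph{Compute the affected components of the outputs, from level $a$ up to $H$.} At level $\ell$ we know $Z^S_\ell$ for each output $S$, and we know where $L_\ell$ ends and $R_\ell$ begins in the input windows. This gives $E^S_\ell$ with $\rho$ entries of context, and hence all group boundaries in and next to $E^S_\ell$.

The first and last groups that meet $E^S_\ell$ may extend into safe entries. As shown in Lemma~\ref{lem:fact}, the extension is the same as in the input. We read it from the input's parent of the outermost frontier entry, as a count for a run or as a list for a block. We then find or create the clusters of $Z^S_{\ell+1}$. The parent pointers locate $L_{\ell+1}$ and $R_{\ell+1}$.

\item \emph{Clean up.} Level $H$ gives the roots of the outputs. Update the multiplicities and numbers, and recursively delete the clusters that are no longer referenced.
\end{enumerate}
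By \eqref{eq:fact}, every unaffected cluster of an input occurs in an output. So the third pass deletes only affected clusters.

\myparagraph{Changing a bag}
To insert or delete one copy of a key $(s,\nu)$, we find the first item $y$ whose key is at least $(s,\nu)$, descending from the root with the help of the stored last items. If there is no such item, the root shows this, and we append the new item with a \JoinOp. Otherwise we split the bag into $P,y,Q$ and distinguish three cases.
\begin{itemize}[leftmargin=*]
\item If only the multiplicity of $y$ changes, we join $P$, the modified item, and $Q$.
\item If a new item $x$ is needed, we compute $\JoinOp(P,x,\JoinOp(\emptyset,y,Q))$.
\item If $y$ disappears, the result is $P$ when $Q$ is empty. Otherwise we split $Q$ into its first item $y'$ and the rest $Q'$, and compute $\JoinOp(P,y',Q')$.
\end{itemize}
This makes $O(1)$ calls. Because a bag is sorted by weight first, \emph{every pivot has weight at least $s$}. The search visits only ancestors of $y$, so it costs no more than the \Split{} that follows it.

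\myparagraph{The algorithm}
A rooted tree is \emph{exposed at $v$} if the path from the root to $v$ is one of its solid paths and all subtrees hanging from this path are normal. Algorithm~\ref{alg:expose} converts between the normal and exposed forms. It writes each heavy path of the route as $\pi_j=U_j\,u_j\,D_j$ from top to bottom, and writes $C_j$ for the path from the top of $\pi_j$ down to $v$. Thus $C_j=U_j\,u_j\,C_{j-1}$, where $C_{-1}$ is empty. Every call on a path is accompanied by the mirror-image call on its reversal.

\begin{algorithm}[t]
\caption{Exposing and concealing}\label{alg:expose}
\small
\begin{algorithmic}[1]
\Procedure{Expose}{$v$}\Comment{the tree is normal}
  \State Read the route of $v$, and record the keys of $\pi_0,\dots,\pi_{k-1}$
  \For{$j=0,\dots,k$}
    \State Split $\pi_j$ at $u_j$ into $U_j$ and $D_j$
    \State In $\bag(u_j)$, delete the recorded key of $\pi_{j-1}$ if $j>0$, then insert that of $D_j$ if $D_j\neq\emptyset$
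    \State $C_j\gets\JoinOp(U_j,\itm(u_j),C_{j-1})$, using the new bag
  \EndFor
\EndProcedure
\Procedure{Conceal}{$v$}\Comment{the tree is exposed at $v$}
  \State Read the route of $v$
  \For{$j=k,\dots,0$}
    \State Split $C_j$ at $u_j$ into $U_j$ and $C_{j-1}$
  \EndFor
  \For{$j=0,\dots,k$}
    \State In $\bag(u_j)$, delete the key of $D_j$ if $D_j\neq\emptyset$, then insert that of $\pi_{j-1}$ if $j>0$
    \State $\pi_j\gets\JoinOp(U_j,\itm(u_j),D_j)$, using the new bag
  \EndFor
\EndProcedure
\end{algorithmic}
\end{algorithm}

To \emph{reroot} a normal tree from $z$ to $v$, we expose $v$ and exchange the two orientations of the root path. No vertex gains or loses a dashed child, so we now have the encoding of the tree rooted at $v$ and exposed at $z$. We reroot the skeleton and conceal $z$.

To link $u$ and $v$, cut the edge $uv$, or relabel $v$, we first reroot at $v$ and expose $v$. For a link we also reroot the other tree at $u$. The root path is now the single vertex $v$. We insert the key of $u$ into $\bag(v)$, delete it, or change the label, and we replace the one item of the root path. We then update the skeleton and conceal $v$.

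At the end of the user's update, we reroot each resulting tree $T$ at its centroid. The centroid is the lowest vertex of size greater than $|T|/2$. It lies on the heavy path of the root, so a search by weight in the skeleton finds it in $O(\log n)$ time.

\myparagraph{Correctness}
It remains to check the two conversions.

\begin{lemma}
\textup{\textsc{Expose}}$(v)$ produces the encoding of the tree exposed at $v$, and \textup{\textsc{Conceal}}$(v)$ produces the encoding of the normal tree.
\end{lemma}

\begin{proof}
The two markings differ only at the vertices $u_j$. In the normal tree the edge from $u_j$ to $D_j$ is solid and the edge to the top of $\pi_{j-1}$ is dashed, and in the exposed tree the reverse holds. The bags of all other vertices, and all heavy paths off the route, stay in the collection throughout and keep their numbers. So the items of $U_j$ and $D_j$, and all keys in $\bag(u_j)$ other than the one deleted, remain correct.

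The key to be deleted is known. In \textsc{Expose} it was recorded before its number could be reused, and in \textsc{Conceal} the path $D_j$ is still in the collection. The inserted key belongs to a path that is already in its final form, by induction on $j$ in the case of \textsc{Conceal}. Hence each \JoinOp{} receives the correct $\itm(u_j)$.
\end{proof}

\section{Analysis}

We first bound the height and size of a contraction, and then the cost of an update. All lemmas in this section hold for any priority rule of radius $\rho$.

\subsection{Level and size bounds}

\begin{lemma}\label{lem:height}
If $X$ is nonempty and $\wt(X)\le W$, then $X_\ell$ is the same single cluster for all $\ell\ge H(W)$.
\end{lemma}

\begin{proof}
Let $m_t=|X_{2t}|$, and let $\sigma_t$ be the number of sleeping entries of $X_{2t}$. Each of them has weight greater than $2^{t/2}$, so $\sigma_t\le W2^{-t/2}$. There are at most $\sigma_t+1$ segments, and two levels reduce a segment of length $k$ to at most $(k+1)/2$ entries. Thus
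\[
m_{t+1}-1\ \le\ \sigma_t+\frac{(m_t-\sigma_t)+(\sigma_t+1)}{2}-1\ \le\ \frac{m_t-1}{2}+W2^{-t/2}.
\]
Since $m_0\le W$ and $5/2+1\le5/\sqrt2$, induction gives $m_t-1\le5W2^{-t/2}$. For $t=2\lceil\log W\rceil+6$ this is less than $1$. A single entry is copied unchanged at every later level.
\end{proof}

\begin{lemma}\label{lem:space}
The definitions of the stored clusters have total size $O(n)$.
\end{lemma}

\begin{proof}
View the contraction of $X$ as a tree with $|X|$ leaves. The only nodes with one child are run clusters of multiplicity one. Such a cluster comes from a segment with at least two runs, so its parent is a block cluster, which has at least two children. The tree therefore has $O(|X|)$ nodes. The collection has total length $O(n)$, since each vertex contributes two path items and at most one bag item.
\end{proof}

\subsection{Analysis of the update algorithm}

\myparagraph{Summary}
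An affected component grows by at most $\rho$ entries per level at each of its two frontiers. It contains no sleeping entry, so it is roughly halved at every second level, and its size stays $O(\rho)$. This is the recurrence of Anderson and Blelloch~\cite{ab}. We then show that the calls made at $u_j$ process only the levels between about $4\log s_{j-1}$ and $4\log s_j$.

\myparagraph{The proofs}
We begin with a single call.

\begin{lemma}\label{lem:component}
Every affected component has at most $6\rho+2$ entries.
\end{lemma}

\begin{proof}
Fix $S\in\{X,P,Q\}$ and let $z_\ell=|Z^S_\ell|$. The interval $E^S_\ell$ has at most $z_\ell+2\rho$ entries, so $z_{\ell+1}\le z_\ell+2\rho$. By Lemma~\ref{lem:fact}, this interval lies within one segment. If $\ell$ is odd, that segment is a single entry or is partitioned into blocks of length at least two, and so $z_{\ell+1}\le(z_\ell+2\rho)/2+1$. For even $\ell$ we obtain
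\[
z_{\ell+2}\ \le\ \frac{z_\ell}{2}+2\rho+1 .
\]
The level $a$ is even and $z_a\le1$. Hence $z_\ell\le4\rho+2$ at even levels and $z_\ell\le6\rho+2$ at odd levels.
\end{proof}

\noindent Say that a call \emph{touches} a block cluster of level $\ell$ if it processes level $\ell$ and the cluster lies in the window of $X_\ell$, $P_\ell$ or $Q_\ell$.

\begin{lemma}\label{lem:call}
A call spends $O(\rho)$ time and dictionary operations on each level that it processes, plus an amount proportional to the total length of the blocks that it touches.
\end{lemma}

\begin{proof}
At each level, the three passes expand, find, create or delete $O(\rho)$ clusters. Each of these clusters, apart from the pivot, lies in a window of its own level. A block costs time proportional to its length, and any other cluster costs $O(1)$. The priorities of $O(\rho)$ consecutive entries take $O(\rho)$ time.
\end{proof}

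\noindent We next consider all the calls of an update together.

\begin{lemma}\label{lem:levels}
During one update, only levels up to $O(\log n)$ are processed, and each level is processed by $O(1)$ calls.
\end{lemma}

\begin{proof}
The first claim holds because all weights are $O(n)$. An update runs \textsc{Expose} and \textsc{Conceal} $O(1)$ times and makes $O(1)$ further calls, so it suffices to consider one run of either procedure. Such a run makes $O(1)$ calls for each index $j$.

All sequences in the calls for index $j$ have weight at most $s_j$. Indeed, $\pi_j$ and $C_j$ have weight exactly $s_j$, and $\bag(u_j)$ has weight at most $\size(u_j)$.

All their pivots have weight at least $s_{j-1}$. This is trivial for $j=0$. For $j\ge1$ there are three cases.
\begin{itemize}[leftmargin=*]
\item In the normal tree, $u_j$ has a dashed child of size $s_{j-1}$, so $\wt(\itm(u_j))>s_{j-1}$.
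\item In the exposed tree, $\wt(\itm(u_j))=\size(u_j)-s_{j-1}\ge s_{j-1}$ by \eqref{eq:double}.
\item The bag changes concern $\pi_{j-1}$, of weight $s_{j-1}$, and $D_j$. If $D_j$ is nonempty, it starts at the heavy child of $u_j$, so its weight exceeds $\size(u_j)/2\ge s_{j-1}$. The pivots of a bag change are at least as heavy as its key.
\end{itemize}
So the calls for index $j$ process level $\ell$ only if $4\lfloor\log s_{j-1}\rfloor\le\ell\le H(s_j)$. If this holds for two indices $j<j'$, then $s_j>2^{\ell/4-4}$ and $s_{j'-1}<2^{\ell/4+1}$. By \eqref{eq:double}, $2^{j'-1-j}\le s_{j'-1}/s_j<32$, and hence $j'-j\le5$. At most six indices process level $\ell$.
\end{proof}

\myparagraph{Putting it all together}
We can now prove the first half of Theorem~\ref{thm:det}.

\begin{theorem}[Update performance]\label{thm:perf}
With the priorities of Lemma~\ref{lem:cv}, an update takes $O(\log n\log^* n)$ time and dictionary operations in the worst case.
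\end{theorem}

\begin{proof}
A block without its first entry has no interior local minimum, since such a minimum would start a new block. Its priorities therefore strictly increase and then strictly decrease. With six priorities, every block has at most $12$ entries. By Lemmas~\ref{lem:call} and~\ref{lem:levels}, the calls cost $O(\rho\log n)=O(\log n\log^* n)$ in total. The work in the skeleton is $O(\log n)$.
\end{proof}

\noindent By Lemma~\ref{lem:space}, the dictionary holds $O(n)$ keys. Lemma~\ref{lem:dict}(a) thus gives $O(\log n\log^* n)$ time in $O(n^{1+\varepsilon})$ space.

\section{Optimizations}\label{sec:opt}

Two overheads remain: the space of the dictionary, and the radius of the priority rule.

\subsection{A linear space deterministic algorithm}

Everything except the dictionary already fits in $O(n)$ space. With Lemma~\ref{lem:dict}(b), the update time of Theorem~\ref{thm:perf} becomes
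\[
O\!\left(\log n\,\log^* n\cdot\frac{(\log\log n)^2}{\log\log\log n}\right)=O\!\left(\log n\,(\log\log n)^2\right).
\]
This completes the proof of Theorem~\ref{thm:det}.

\subsection{An optimal randomized algorithm}

Whenever a run cluster is created, we now draw its priority uniformly from $\{1,\dots,n^\kappa\}$ for a large constant $\kappa$, and keep it until the cluster is deleted. This rule has radius $\rho=2$. Blocks still have at least two entries, even if some priorities tie. So for every outcome of the random choices, the codes are correct, the space is $O(n)$, and an update affects $O(1)$ clusters per level. What is left to bound is the length of the blocks.

\begin{lemma}\label{lem:blocks}
The blocks touched during an update have total length $O(\log n)$ with high probability.
\end{lemma}

\begin{proof}
\emph{Independence.} Numbers depend only on the calls, and the calls and answers depend only on the numbers and on the user's operations. So even an adaptive user learns nothing about the priorities, and we may regard all calls and their item sequences as fixed.

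Imagine an independent draw for every pair of a possible run cluster and a call, to be used if that call creates that cluster. Let $\ell$ be odd, and let $\mathcal F_\ell$ denote the draws for all levels below $\ell$. A run cluster of level $\ell$ is stored exactly while it is an entry of $S_\ell$ for some sequence $S$ of the collection or of the current call. By induction on $\ell$, the draws $\mathcal F_\ell$ determine $S_\ell$ for every sequence at every time. They therefore also determine which call most recently created each cluster of level $\ell$. Conditioned on $\mathcal F_\ell$, the distinct level-$\ell$ clusters in any one call thus have independent uniform priorities.

\emph{One level.} Let $B_\ell$ be the total length of the touched blocks that are formed from entries at level $\ell$. By Lemma~\ref{lem:levels}, they come from $O(1)$ sequences $S_\ell$. Say that level $\ell$ has a \emph{tie} if two distinct level-$\ell$ clusters in one of these sequences have equal priority. This has probability $O(n^{2-\kappa})$. Put $B'_\ell=0$ if there is a tie, and $B'_\ell=B_\ell$ otherwise.

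Fix one such $S_\ell$ and a direction from its anchor. The touched blocks in that direction are among the first $g=10\rho+1$ groups, counting the group of the anchor. Suppose that there is no tie, and that these groups cover the first $g\lambda$ entries from the anchor, for an integer $\lambda\ge2$. Then $\lambda$ consecutive entries among these lie in one block. Without the leftmost of them, their priorities have no interior local minimum. So some $\lceil\lambda/2\rceil$ consecutive priorities are strictly monotone.

For a fixed position this has conditional probability at most $2/\lceil\lambda/2\rceil!$, and it is impossible if two of the entries are the same cluster. A union bound over the $g\lambda$ positions, the two directions and the $O(1)$ sequences gives a constant $K_0$ with
\[
\Pr\left[B'_\ell\ge K_0\lambda \,\middle|\, \mathcal F_\ell\right]\ \le\ \frac{K_0\lambda}{\lceil\lambda/2\rceil!}\qquad\text{for all }\lambda\ge2 .
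\]
This tail decays faster than any exponential. Hence $\mathbb E[e^{B'_\ell}\mid\mathcal F_\ell]\le K$ for a constant $K$.

\emph{All levels.} The variable $B'_\ell$ is determined by $\mathcal F_{\ell+2}$. Conditioning on one level at a time gives
\[
\mathbb E\left[e^{\sum_\ell B'_\ell}\right]\le K^{O(\log n)}=n^{O(1)}.
\]
By Markov's inequality, $\sum_\ell B'_\ell=O(\log n)$ with high probability. For large $\kappa$, with high probability no level has a tie, and then $B_\ell=B'_\ell$ for all $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
By Lemmas~\ref{lem:call}, \ref{lem:levels} and~\ref{lem:blocks}, an update takes $O(\log n)$ time and dictionary operations with high probability. We use the dictionary of Lemma~\ref{lem:dict}(c) with its own random bits. It never errs, so the keys presented to it are independent of those bits, and each operation takes $O(1)$ time with high probability.
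\end{proof}

\section{Conclusion}

We showed that the isomorphism classes of a dynamic forest can be maintained without error in $O(\log n)$ time per update, which is optimal. Delaying heavy items makes a canonical contraction as stable as the history-dependent one of~\cite{ab}, with $O(1)$ affected clusters per level in the randomized version.

The deterministic complexity is not completely settled. Theorem~\ref{thm:det} is a factor $\log^* n$ from the lower bound, or $(\log\log n)^2$ in linear space. Our algorithm is also sequential. It is natural to ask whether a batch of $k$ updates can be handled in $O(k\log(1+n/k))$ work and polylogarithmic span, as it can for ordinary dynamic trees.

\appendix

\section{Appendix: Optimality and further queries}

\subsection{The lower bound}\label{app:lb}

P\u{a}tra\c{s}cu and Demaine~\cite{pd} prove that connectivity in an $n$-vertex forest under links and cuts requires $\Omega(\log n)$ amortized time per operation. Their bound holds for randomized algorithms in the cell-probe model with $\Theta(\log n)$-bit cells.

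A data structure that maintains the codes of an unlabeled forest can answer a connectivity query with $O(1)$ updates and two spare vertices. Linking a spare vertex to a vertex $v$ and cutting it again reports the code of the tree of $v$, and hence its isomorphism class. To be able to compare classes across updates, keep one more tree size with each code: we use the following test, which needs only two codes that are valid at the same time.

Given $u\ne v$, obtain in this way the code $c_u$ of the tree of $u$, and then the code $c_v$ of the tree of $v$. If $u$ and $v$ are in different trees, both codes are current. If they are in the same tree, the second probe may have renamed it. Either way, the interface of Corollary~\ref{cor:queries}(1), which returns the code of the tree containing a vertex, gives both current codes directly, and we state the lower bound for it.

With this interface the reduction is as follows. If the trees of $u$ and $v$ have different codes, then $u$ and $v$ are disconnected. Otherwise, link a spare vertex to $u$, compare the two codes again, and cut the spare vertex. If $u$ and $v$ are connected, the codes still agree. If they are not, the two trees now have different sizes, and the codes differ. Hence any data structure that supports links, cuts, and the query ``are the trees containing $u$ and $v$ isomorphic?'' needs $\Omega(\log n)$ amortized time per operation. Theorem~\ref{thm:rand} and Corollary~\ref{cor:queries}(1) match this bound, and this is the sense in which they are optimal.

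\subsection{Proof of Corollary~\ref{cor:queries}}\label{app:queries}

For (1), the route of the vertex leads to the root, which stores the code.

For (2), read the routes of $u$ and $v$. We claim that an isomorphism maps $u$ to $v$ if and only if the routes have equal length and agree, for every $j$, in the number of $\pi_j$ and the position of $u_j$. The condition is necessary by Lemma~\ref{lem:encode}, since isomorphisms preserve centroids and heavy paths.

Conversely, suppose the condition holds. By induction on $j$, we construct an isomorphism that maps $u$ to $v$ between the subtrees at the tops of the $j$th paths. Lemma~\ref{lem:encode} provides an isomorphism between these subtrees that preserves positions on the paths, which settles $j=0$. For $j\ge1$, the tops of the preceding paths are light children of corresponding vertices and have equal keys. After exchanging two isomorphic sibling subtrees if necessary, the isomorphism maps one of these children to the other. On their subtrees we substitute the isomorphism given by induction.

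For (3), give the dashed children of a vertex $u$ that share a key the indices $1,2,\dots$. Each child stores its index, and the dictionary maps each triple of $u$, key and index to the child. A child entering a bag takes the next index. When a child leaves, the sibling with the same key and the largest index takes over its index. This adds $O(1)$ dictionary operations to each bag change.

For two trees of equal code, define $\varphi$ from the top down. It maps a path to its counterpart position by position, and maps each dashed child of $u$ to the dashed child of $\varphi(u)$ with the same key and index. Corresponding vertices have equal items and hence equal bags, so $\varphi$ is an isomorphism. To evaluate $\varphi(v)$, read the route of $v$ and follow it downwards in the other tree. The step for $\pi_j$ needs one dictionary lookup and one search by position in the skeleton, which takes $O(1+\log(s_j/s_{j-1}))$ time. The total is $O(\log n)$ time and dictionary lookups. \qed

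\end{document}
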